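\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pf}{{\it Proof}: }
\newcommand{\pfbox}{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ns}{\mathfrak{ns}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\half}{\tfrac12}
\newcommand{\sew}[1]{\;{}_{#1}\infty_0\;}
\newcommand{\con}[1]{\;{}_{#1}{*}_0\;}

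\begin{document}

\begin{center}
{\LARGE\bf A short proof of the isomorphism theorem for\\[4pt]
supergeometric vertex operator superalgebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\section{Introduction}

An interaction of strings in genus zero holomorphic conformal field
theory can be described in two ways.  Geometrically, it is a sphere with
punctures and local coordinates, and interactions are composed by sewing
spheres together.  Algebraically, it is a product of vertex operators
(cf.\ \cite{FHL}).  In \cite{H}, Huang shows that the two descriptions
carry the same information: geometric vertex operator algebras and vertex
operator algebras form isomorphic categories.  Most of the work lies in
allowing arbitrary analytic local coordinates.  When these and the
Virasoro algebra are left out, the correspondence has a short proof,
given by Bruegmann in \cite{Br}.

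In \cite{B1}, Barron announces the corresponding theorem for $N=1$
superconformal field theory, where spheres become superspheres and the
Virasoro algebra becomes the Neveu-Schwarz algebra.  The published proof
occupies the memoir \cite{B3} and the paper \cite{B4}.  It involves a
formal solution of the sewing equation in infinitely many variables, two
further families of exponential identities, supermeromorphic tangent
spaces, and the double convergence of iterated contractions.  It is also
conditional.  The sewing axiom contains a factor $e^{-c\Gamma}$, where
$\Gamma$ is an infinite series.  The convergence of this factor is
asserted in \cite{B1}, but in \cite{B4} the convergence of $\Gamma$ is
stated as a conjecture and assumed.  We know of no later proof of the
conjecture or of the theorem.

Here we give a short, unconditional proof.  We insert one parameter $t$
symmetrically on the two sides of the sewing circle, so that every change
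of coordinates which occurs is the identity at $t=0$.  For such changes of
coordinates, the transformation law of all correlation functions follows
by integrating the commutator formula.  We use this law twice.  Applied to
the Virasoro field, it expresses $t\Gamma'(t)$ as a contour integral which
is visibly holomorphic, and this proves the conjecture.  Applied on the
two sides of the sewing circle, it gives the sewing axiom in a single
computation, for any numbers of tubes and with no iterated sewings.  In
the opposite direction, the Neveu-Schwarz structure is read off from two
sewings whose parameters have square zero.

Several ingredients are not new.  The two functors are Barron's, and the
passage between even and odd formal variables is from \cite{B2}.  The idea
of comparing a formal factorization of exponentials with a holomorphic
family of uniformizations is Huang's \cite{H} (see also \cite{BHL} and
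\cite{B3}).  Uniformization order by order in the soul goes back to Crane
and Rabin \cite{CR}.  Change of variables formulas are due to Huang
\cite{H} and, in the super case, to Barron \cite{B5}; for their derivation
from the commutator formula, cf.\ \cite{FB} and \cite{He}.  In the
non-super case, Gui \cite{G} proves the convergence of projective factors
by writing their logarithmic derivatives as residues of Schwarzian
derivatives.  Our contour integral is a version of his idea in which the
Schwarzian need not be computed.

The main result, proved in Section 6, is that for every Grassmann algebra
$\Lambda_*$ and every central charge $c\in\C$, supergeometric vertex
operator superalgebras over $\Lambda_*$ and vertex operator superalgebras
over $\Lambda_*$, with or without odd variables, form isomorphic
categories.  From Barron's papers we use only definitions.  Beyond
classical complex analysis and the Campbell-Hausdorff formula, we quote
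two results: the Fischer-Grauert theorem \cite{FG}, for families of
ordinary Riemann spheres, and the fact that the vacuum module of the
Neveu-Schwarz algebra is a vertex operator superalgebra \cite{KW}.

\section{Superconformal maps and Neveu-Schwarz modules}

Let $\Lambda=\Lambda^0\oplus\Lambda^1$ be the complex Grassmann algebra on
generators $\zeta_1,\zeta_2,\dots$, and let $\Lambda_*$ be either
$\Lambda$ or the subalgebra $\Lambda_L$ on the first $L$ generators.  We
allow infinite linear combinations of monomials.  (Everything below holds
equally for the union of the $\Lambda_L$, each function then involving
finitely many generators.)  The constant term of an element is its
{\it body} and the rest is its {\it soul}.  Holomorphy, convergence and
integration are understood coefficient by coefficient.  We sometimes
adjoin to $\Lambda$ an even constant which is nilpotent or formal, and
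count it as part of the soul.  Statements over $\Lambda[[t]]$ are to be
read modulo each power of $t$.

A {\it superanalytic function} of $(w,\rho)\in\Lambda^0\oplus\Lambda^1$
has the form $p(w)+\rho q(w)$, where $p$ and $q$ are $\Lambda$-valued
holomorphic functions of the body of $w$, extended by Taylor's formula.
Domains are always specified by their bodies.  Let
$D=\partial_\rho+\rho\partial_w$.  A locally invertible superanalytic map
$H=(\tilde w,\tilde\rho)$ is {\it superconformal} if
$D\tilde w=\tilde\rho D\tilde\rho$.  Equivalently, conjugation by the
operator $H^*\psi=\psi\circ H$ preserves the set of multiples of $D$ by
functions.  We write composition as juxtaposition, so that
$(HK)^*=K^*H^*$.  Linearizing the condition shows that the even
derivations whose bracket with $D$ is a multiple of $D$ are
\[
X_{p,q}=-p(w)\partial_w-\half p'(w)\rho\partial_\rho
-q(w)(\partial_\rho-\rho\partial_w),\qquad p\mbox{ even},\ q\mbox{ odd}.
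\]
Put $L_n=X_{w^{n+1},0}$ and
$G_{n-\frac12}=-w^n(\partial_\rho-\rho\partial_w)$.  These represent, with
$\bc=0$, the Neveu-Schwarz algebra $\ns$, whose relations are
\begin{align*}
[L(m),L(n)]&=(m-n)L(m+n)+\tfrac1{12}(m^3-m)\delta_{m+n,0}\bc,\\
[G(m+\half),L(n)]&=(m-\tfrac{n-1}2)G(m+n+\half),\\
[G(m+\half),G(n-\half)]&=2L(m+n)+\tfrac13(m^2+m)\delta_{m+n,0}\bc.
\end{align*}
Let $\g$ be the Lie algebra of the $X_{p,q}$ with $p$ and $q$ Laurent
polynomials.  Write $\g=\g_-\oplus\g_+$, where $\g_-$ involves the
generators of negative index and $\g_+$ those of nonnegative index.  For
$X\in\g$, let $\hat X$ be obtained by replacing $L_n$ and $G_{n-\frac12}$
with $L(n)$ and $G(n-\half)$.  The relations above take the form
\begin{equation}\label{ns}
[\hat X,\hat X']=\widehat{[X,X']}+\kappa(X,X')\bc .
\end{equation}
The cocycle $\kappa$ vanishes on $\g_+$, on $\g_-$, and whenever one
argument is a combination of $L_{-1}$ and $G_{-\frac12}$.

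For $Z=(z,\theta)$ and invertible $a\in\Lambda^0$, define the translation
$s_Z$ and the dilation $d_a$ by
\[
s_Z(w,\rho)=(w-z-\rho\theta,\rho-\theta),\qquad d_a(w,\rho)=(a^2w,a\rho).
\]
Then $s_Z^*=e^{zL_{-1}+\theta G_{-1/2}}$ and $d_a^*=a^{-2L_0}$.  We
abbreviate $s_{(z,0)}$ to $s_z$.  Give $w$ degree $1$ and $\rho$ degree
$\half$.  Let $\cG_+$ be the group of superconformal germs fixing $(0,0)$.
Let $\cG_-$ be the group of superconformal germs at $\infty$ whose two
components are $w$ and $\rho$ up to terms of lower degree.

\begin{prop}\label{exp}
For $H\in\cG_+$ and $g\in\cG_-$ there are unique expressions
\[
H^*=e^{-\sum_{j>0}(A_jL_j+M_{j-1/2}G_{j-1/2})}\,a^{-2L_0},\qquad
g^*=e^{\sum_{j>0}(B_jL_{-j}+N_{j-1/2}G_{-j+1/2})}
\]
as operators on formal series.  Each of the {\em parameters}
$a,A_j,M_{j-\frac12},B_j,N_{j-\frac12}$ is a polynomial in $a^{-1}$ and
finitely many coefficients of the germ.  All finitely supported sequences
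of parameters occur.
\end{prop}

\pf Superconformality shows that $H=(a^2w,a\rho)$ up to terms of higher
degree, for some $a$.  Let $T$ be $(d_a^{-1}H)^*$ or $g^*$.  Then $T-1$
strictly raises, respectively lowers, degrees.  Hence $X=\log T$ is a
well-defined derivation, and $\mathrm{ad}\,X=\log\mathrm{Ad}\,T$.  Thus
$\mathrm{Ad}\,T$ preserves the multiples of $D$ if and only if
$\mathrm{ad}\,X$ does, that is, if and only if $X=X_{p,q}$ for formal
series $p$ and $q$.  This gives the first two assertions.  If the sum $X$
is finite, then $e^X$ is the time one flow of a holomorphic vector field
vanishing at $0$, respectively $\infty$, so it converges near that point.
\pfbox

Let $V=\coprod_{l\in\frac12\Z}V_{(l)}$ be a {\it positive energy module}
for $\Lambda\otimes\ns$, meaning that $L(0)=l$ on $V_{(l)}$ and that
$V_{(l)}=0$ for $l\ll0$.  Put $\bar V=\prod_lV_{(l)}$.  Replacing $L_n$
and $G_{n-\frac12}$ by $L(n)$ and $G(n-\half)$ in Proposition \ref{exp}
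defines even operators $R(H)$ on $V$ and $R(g)$ on $\bar V$.  Since
$\kappa$ vanishes on $\g_\pm$, the Campbell-Hausdorff formula gives
\begin{equation}\label{anti}
R(\phi\phi')=R(\phi')R(\phi)\qquad
\mbox{for $\phi,\phi'$ both in $\cG_+$ or both in $\cG_-$.}
\end{equation}
In both groups, $R(d_a^{-1}\phi d_a)=a^{-2L(0)}R(\phi)a^{2L(0)}$.

Let $W$ be the {\it vacuum module} with $\bc=1$.  It is generated by a
vector $\vac$ subject to $L(n-1)\vac=G(n-\half)\vac=0$ for $n\ge0$.  Let
$\vac'$ be the functional which is $1$ on $\vac$ and zero in positive
weights.  For $f\in\cG_+$ and $g\in\cG_-$, put
\begin{equation}\label{Gamma}
\Gamma(t)=\log\,\langle\vac',R(f)\,t^{4L(0)}R(g)^{-1}\vac\rangle
\in t\Lambda^0[[t]].
\end{equation}
In \cite{B1}, $\Gamma$ is the central exponent which appears when this
product of operators is rewritten with the negative modes on the left.
The rewritten product has vacuum matrix element $e^\Gamma$, so
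(\ref{Gamma}) is the series denoted there by $\Gamma(t^{-4}a^2,A,M,B,N)$.
It vanishes if $f=d_a$ or $g=\id$.  It is unchanged by the substitutions
\begin{equation}\label{subst}
(f,g)\mapsto(f,gs_Z),\qquad (f,g)\mapsto(d_a^{-1}f,\ d_a^{-1}gd_a).
\end{equation}

Let $\cE$ be the group of maps $\phi$ with $\phi^*=e^X$ and
$X\in t\g[[t]]$, and define $\cE_\pm$ in the same way from $\g_\pm$.
These are superconformal maps of $\C^\times$ over $\Lambda[[t]]$ whose
body is the identity.  The operator $R(\phi)=e^{\hat X}$ acts on both
$V[[t]]$ and $\bar V[[t]]$, and on $\cE_\pm$ it agrees with the previous
definition.  If $f\in\cG_+$ has $a=1$ and $g\in\cG_-$, then
\[
f_t=d_t^{-1}fd_t\in\cE_+\qquad\mbox{and}\qquad g_t=d_tgd_t^{-1}\in\cE_-,
\]
because these conjugations multiply a parameter of index $j$ by $t^{2j}$.

\begin{prop}\label{factor}
For such $f$ and $g$ there are $F\in\cE_-$ and $K\in\cE_+$ such that
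$Ff_t^{-1}=Kg_t^{-1}$ and, on every positive energy module with $\bc=c$,
\begin{equation}\label{fact}
R(f_t)R(g_t)^{-1}=e^{c\Gamma(t)}R(F)R(K)^{-1}.
\end{equation}
\end{prop}

\pf Every element of the Campbell-Hausdorff group of
$t(\hat\g\oplus\Lambda^0\bc)[[t]]$ is a product
$e^{\hat X_-}e^{\hat X_+}e^{\gamma\bc}$ with $X_\pm\in t\g_\pm[[t]]$.
Indeed, given such an expression modulo $t^j$, adding the three components
of the error to the three exponents gives one modulo $t^{j+1}$.  Apply
this to the product on the left of (\ref{fact}), and put $F^*=e^{X_-}$ and
$K^*=e^{-X_+}$.  The representation by derivations gives
$g_t^{-1}f_t=K^{-1}F$.  The vacuum matrix element in $W$ gives
$\gamma=\Gamma$. \pfbox

\section{Superspheres with tubes and sewing with a parameter}

The standard supersphere consists of two copies of $\Lambda$ glued by
$I(w,\rho)=(1/w,i\rho/w)$.  A {\it local coordinate with center $Z$} is a
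germ $h=Hs_Z$ with $H\in\cG_+$.  We write a {\it supersphere with $1+n$
tubes} as
\[
Q=(g;\bh)=(g;h_1,\dots,h_n).
\]
Here $g\in\cG_-$, the coordinate at the outgoing puncture $\infty$ is
$Ig$, and the $h_i$ are local coordinates whose centers
$Z_i=(z_i,\theta_i)$ have distinct bodies.  The moduli space $SK(n)$ is
the set of these tuples modulo $(g;\bh)\sim(gs_Z;\bh s_Z)$.  Each class
has a {\it canonical representative}, with $Z_n=0$ if $n>0$ and with
$B_1=N_{\frac12}=0$ if $n=0$.  Its centers and parameters are the data by
which $SK(n)$ is described in \cite{B1} and \cite{B4}.  The symmetric
group acts by permuting the $h_i$.  Liouville's theorem, applied to each
coefficient, shows that
\begin{equation}\label{liouville}
\mbox{a superconformal map on $\C$ whose germ at $\infty$ lies in $\cG_-$
is a translation.}
\end{equation}

Let $Q_1=(g_0;h_1,\dots,h_m)$ and $Q_2=(g;\bk)$, and represent $Q_1$ so
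that $f=h_i$ has center $0$.  The $i$-th tube of $Q_1$ {\it can be sewn}
to $Q_2$ if, for some $r>0$, the germs $f^{-1}$ and $g^{-1}$ extend
injectively to neighborhoods of the discs $|w|\le r$ and
$r\le|w|\le\infty$, and the images of these discs contain no further
punctures.  One then removes the images of the open discs and glues what
remains by $g^{-1}f$.  An isomorphism of the result with the standard
supersphere, normalized at $\infty$, is a pair of maps $F,K$ on the two
pieces with
\begin{equation}\label{seweq}
Ff^{-1}=Kg^{-1}\quad\mbox{near }|w|=r,\qquad F\in\cG_- .
\end{equation}
In these terms the sewn supersphere is
\begin{equation}\label{sewn}
Q_1\sew{i}Q_2=(g_0F^{-1};h_1F^{-1},\dots,h_{i-1}F^{-1},\bk K^{-1},
h_{i+1}F^{-1},\dots,h_mF^{-1}).
\end{equation}
By (\ref{liouville}), its class does not depend on the choice of $(F,K)$.

The sewn supersphere does not change if we replace $(f,g,\bk)$ by
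$(d_a^{-1}f,d_a^{-1}gd_a,\bk d_a)$ or translate $Q_2$.  We may therefore
assume that the data are {\it normalized}: $f$ has $a=1$, and the origin
of $Q_2$ lies outside $g^{-1}\{|w|\ge r\}$ and is not the body of a
puncture.  Choose $b>1$ so that all these conditions persist for the discs
$|w|\le b^3r$ and $|w|\ge b^{-3}r$, and let $\Delta=\{t\in\C:|t|<b\}$.
Then $f_t^{-1}$ on $|w|\le br$ and $g_t^{-1}$ on $|w|\ge r/b$ are
injective and holomorphic in $t\in\Delta$, and both are the identity at
$t=0$.  They embed the annulus $\cA=\{r/b<|w|<br\}$ as a collar in the
discs
\[
\Omega_t^-=\hat\C\setminus f_t^{-1}\{|w|\le r/b\}\qquad\mbox{and}\qquad
\Omega_t^+=\hat\C\setminus g_t^{-1}\{|w|\ge br\},
\]
respectively.  Let $S_t$ be obtained by gluing these discs along $\cA$.
Thus $S_1$ is the sewn supersphere, and the next proposition includes the
existence of a solution of (\ref{seweq}).

\begin{prop}\label{unif}
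There are superconformal maps $F_t$ on $\Omega_t^-$ and $K_t$ on
$\Omega_t^+$, holomorphic in $t\in\Delta$ and with germs in $\cG_-$ and
$\cG_+$ respectively, which satisfy
\begin{equation}\label{tseweq}
F_tf_t^{-1}=K_tg_t^{-1}\quad\mbox{on }\cA
\end{equation}
and identify $S_t$ with the standard supersphere.  Their Taylor series at
$t=0$ are the maps $F$ and $K$ of Proposition \ref{factor}.
\end{prop}

\pf The bodies of the $S_t$ are Riemann spheres, and together they form a
complex surface with a proper holomorphic submersion onto $\Delta$.  The
Fischer-Grauert theorem \cite{FG} states that a proper holomorphic
submersion with connected, mutually isomorphic fibers is locally trivial.
The conditions $F_t(w)=w+O(1)$ at $\infty$ and $K_t(0)=0$ single out one
local trivialization, so there is a global one.  Since the discs are
simply connected, we may extend $F_t$ to the superconformal map
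$(F_t(w),\rho\sqrt{F_t'(w)})$, and similarly for $K_t$.  Take the first
root to be $1$ at $\infty$, and choose the sign of the second so that
(\ref{tseweq}) holds when all the $\zeta_i$ are set to zero.

Let $\m^j\subset\Lambda$ be the ideal of elements involving only monomials
of degree at least $j$.  Suppose that (\ref{tseweq}) holds modulo $\m^j$,
where $j\ge1$.  On the ring domain $F_t(\Omega_t^-)\cap K_t(\Omega_t^+)$,
the superconformal map $T=F_tf_t^{-1}g_tK_t^{-1}$ satisfies
$T^*\equiv1+X_{p,q}$ modulo $\m^{j+1}$, where $p$ and $q$ take values in
$\m^j$.  Cauchy's integral formula gives $p=p_-+p_+$, with $p_-$
holomorphic on $F_t(\Omega_t^-)$, including $\infty$, and with $p_+$
holomorphic on $K_t(\Omega_t^+)$ and zero at $0$.  Both summands are
holomorphic in $t$.  Split $q$ in the same way, and define
$E_\pm\in\cG_\pm$ by $E_\pm^*=\exp X_{p_\pm,q_\pm}$.  Then
$T\equiv E_-E_+$, so $E_-^{-1}F_t$ and $E_+K_t$ satisfy (\ref{tseweq})
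modulo $\m^{j+1}$.  In this process the domains do not shrink and each
Grassmann coefficient changes only finitely often.  The limit is the
required pair.

We have $F_0=K_0=\id$.  Let $\check F$ and $\check K$ be the Taylor
series.  The maps $\check FF^{-1}$ on $|w|>r/b$ and $\check KK^{-1}$ on
$|w|<br$ agree on $\cA$.  By (\ref{liouville}) over $\Lambda[[t]]$, they
form a translation.  This translation fixes the origin, so it is the
identity. \pfbox

\section{Contractions and supergeometric vertex operator superalgebras}

Let $V=\coprod_{l\in\frac12\Z}V_{(l)}$ be a nonzero $\Lambda_*$-module,
graded by weight and by sign $\eta\in\Z_2$, with finite-dimensional weight
spaces.  Let $V'$ be its graded dual and $P_l$ the projection onto
$V_{(l)}$.  As in \cite{B1}, we identify $\bar V$ with $V'^*$;
finite-dimensionality is used for nothing else.  We extend scalars to
$\Lambda$ without changing notation, and permute tensor factors by the
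sign rule.  For even linear maps $\alpha:V^{\otimes m}\to\bar V$ and
$\beta:V^{\otimes n}\to\bar V$, the {\it $t$-contraction} is
\[
(\alpha\con{i}\beta)_t=\sum_{l\in\frac12\Z}t^{4l}\,
\alpha\circ(1^{\otimes(i-1)}\otimes P_l\beta\otimes1^{\otimes(m-i)}).
\]
Our $t^4$ is the variable $t$ of \cite{B1}.  If all matrix elements
converge absolutely at $t=1$, we write $\alpha\con{i}\beta$ for the sum.

A function on $SK(n)$, $n\ge1$, is {\it supermeromorphic} if it is a
polynomial in the centers, the parameters and the $a^{-1}$'s of the
canonical representative, divided by a product of powers of the
$z_i-z_j-\theta_i\theta_j$ for $i<j\le n$.  Since
$(\theta_i\theta_j)^2=0$, we may use the denominators $z_i-z_j$ instead,
changing each exponent by at most one.

\begin{defn}\label{sg}
{\em A {\it supergeometric vertex operator superalgebra over $\Lambda_*$
with central charge $c$} consists of such a $V$ and an even linear map
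$\nu(Q):V^{\otimes n}\to\bar V$ for each $n\ge0$ and $Q\in SK(n)$, subject
to the following axioms.

(1) {\it Positive energy}: $V_{(l)}=0$ for $l\ll0$.

(2) {\it Grading}: $\nu(\id;d_a)$ acts on $V_{(l)}$ as $a^{-2l}$.

(3) {\it Supermeromorphicity}: For $n\ge1$, each function
$\langle v',\nu(Q)(v_1\otimes\dots\otimes v_n)\rangle$ is
supermeromorphic, and the order of its pole at $Z_i=Z_j$ is bounded in
terms of $v_i$ and $v_j$.

(4) {\it Permutation}: $\nu$ commutes with the actions of the symmetric
groups.

(5) {\it Sewing}: Whenever $Q_1\sew{i}Q_2$ is defined, the contraction
below exists and
\[
\nu(Q_1)\con{i}\nu(Q_2)=e^{c\Gamma(1)}\,\nu(Q_1\sew{i}Q_2),
\]
where $\Gamma$ is formed from the germs $f$ and $g$ at the two sewn
punctures.

\noindent
The coefficients of the functions in (3), and the vector $\nu(\id)$ for
$n=0$, are required to be defined over $\Lambda_*$.}
\end{defn}

The convergence of $\Gamma(1)$ is proved in Proposition \ref{conv}.  A
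homomorphism is a doubly graded $\Lambda_*$-linear map intertwining the
maps $\nu(Q)$.  We denote the resulting category by $\mathbf{SG}(c,*)$.

\begin{rema}\label{conventions}
{\em The last sentence of the definition is vacuous for
$\Lambda_*=\Lambda$.  Otherwise it is our reading of the condition in
\cite{B1} that only $\Lambda_*$ act non-trivially.  Scalars must be
extended in some such way, because odd parameters are differentiated there
even when $\Lambda_*=\C$.

We have followed \cite{B3} and \cite{B4} in taking $a$ as a parameter.  In
\cite{B1} the parameter is $a_0=a^2$, and $a=\sqrt{a_0}$ for a fixed
branch with $\sqrt1=1$.  This gives a subset $SK^+\subset SK$ which is not
closed under sewing.  Let $\mathbf{SG}^+(c,*)$ be the category defined as
above from $SK^+$, with (5) imposed when all three superspheres lie in
$SK^+$.  We prove the theorem for both versions.}
\end{rema}

\section{Vertex operator superalgebras and changes of variables}

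\begin{defn}
{\em Let $V$ be as in Section 4, with $V_{(l)}=0$ for $l\ll0$.  A
structure of {\it vertex operator superalgebra over $\Lambda_*$ with odd
variables and central charge $c$} on $V$ consists of an even vector
$\vac\in V_{(0)}$, an odd vector $\tau\in V_{(3/2)}$, and an even linear
map $u\otimes v\mapsto Y(u,(x,\varphi))v\in V((x))[\varphi]$ with the
following properties.  First, $Y(\vac,(x,\varphi))=1$, and
$Y(v,(x,\varphi))\vac$ is a power series with constant term $v$.  Second,
with $\delta(x)=\sum_{n\in\Z}x^n$, the Jacobi identity holds:
\begin{align*}
&x_0^{-1}\delta\Bigl(\frac{x_1-x_2-\varphi_1\varphi_2}{x_0}\Bigr)
Y(u,(x_1,\varphi_1))Y(v,(x_2,\varphi_2))\\
&\quad-(-1)^{\eta(u)\eta(v)}x_0^{-1}
\delta\Bigl(\frac{x_2-x_1+\varphi_1\varphi_2}{-x_0}\Bigr)
Y(v,(x_2,\varphi_2))Y(u,(x_1,\varphi_1))\\
&\qquad=x_2^{-1}\delta\Bigl(\frac{x_1-x_0-\varphi_1\varphi_2}{x_2}\Bigr)
Y(Y(u,(x_0,\varphi_1-\varphi_2))v,(x_2,\varphi_2)).
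\end{align*}
Third,
\begin{equation}\label{tau}
Y(\tau,(x,\varphi))=\sum_{n\in\Z}
\bigl(G(n-\half)+2\varphi L(n-1)\bigr)x^{-n-1}
\end{equation}
for a representation of $\ns$ in which $\bc=c$ and $L(0)$ gives the
weight.  Finally,
$(\partial_\varphi+\varphi\partial_x)Y(v,(x,\varphi))
=Y(G(-\half)v,(x,\varphi))$.

The notion {\it without odd variables} is obtained by setting the odd
variables to zero and replacing the last axiom by
$\partial_xY(v,x)=Y(L(-1)v,x)$.}
\end{defn}

Homomorphisms are doubly graded linear maps preserving $Y$, $\vac$ and
$\tau$.  We denote the two categories by $\mathbf{SV}_1(c,*)$ and
$\mathbf{SV}_2(c,*)$.  Taking residues in the Jacobi identity gives, for
any Laurent polynomial $p$, the commutator formula
\begin{equation}\label{comm}
[\Res_x\,p(x)Y(u,x),Y(v,z)]=Y(\Res_x\,p(z+x)Y(u,x)v,z).
\end{equation}

\begin{prop}\label{odd}
The categories $\mathbf{SV}_1(c,*)$ and $\mathbf{SV}_2(c,*)$ are
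isomorphic, by means of $Y(v,x)=Y(v,(x,0))$ and
\begin{equation}\label{superfield}
Y(v,(x,\varphi))=Y(e^{\varphi G(-\frac12)}v,x).
\end{equation}
\end{prop}

\pf Write $G=G(-\half)$.  Since $G^2=L(-1)$, the derivative axiom with odd
variables is equivalent to (\ref{superfield}) together with the derivative
axiom without them.  It remains to check the other axioms for
(\ref{superfield}), starting from an object of $\mathbf{SV}_2(c,*)$.  The
vacuum properties are immediate, since $G\vac=0$.  By (\ref{comm}),
$[G,Y(v,x)]=Y(Gv,x)$.  Hence $\omega=\half G\tau$ satisfies
$Y(\omega,x)=\sum_nL(n)x^{-n-2}$, which gives (\ref{tau}).  The same
formula and the identity
$e^{\theta G}e^{\rho G}=e^{(\theta+\rho)G-\theta\rho L(-1)}$ give
\[
Y(e^{\varphi_1G}u,x_0)\,e^{\varphi_2G}v
=e^{\varphi_2G}\,Y(u,(x_0-\varphi_1\varphi_2,\varphi_1-\varphi_2))v.
\]
Now write the ordinary Jacobi identity for $e^{\varphi_1G}u$ and
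$e^{\varphi_2G}v$, and replace $x_0$ by $x_0+\varphi_1\varphi_2$.  The two
$\delta$-function factors on the left are annihilated by
$\partial_{x_0}+\partial_{x_1}$, so in them this amounts to replacing
$x_1$ by $x_1-\varphi_1\varphi_2$.  The result is the Jacobi identity with
odd variables. \pfbox

We recall why correlation functions are rational (cf.\ \cite{FHL}).  By
the Jacobi identity, a power of $x_i-x_j$ depending only on $v_i$ and
$v_j$ annihilates $[Y(v_i,x_i),Y(v_j,x_j)]$.  Multiply
$\langle v',Y(v_1,x_1)\cdots Y(v_n,x_n)v\rangle$ by all these powers.  Up
to sign, the product does not depend on the order of the operators, so it
is truncated from below in each variable.  It is homogeneous when the
vectors are.  Hence it is a Laurent polynomial, and a polynomial if
$v=\vac$.

For a local coordinate $h=Hs_Z$, put $Y[v,h]=Y(R(H)v,Z)$.  Given
$v_1,\dots,v_n$, which we suppress from the notation, let
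\[
\Phi(\bh)=Y[v_1,h_1]\cdots Y[v_n,h_n]:V\longrightarrow\bar V,
\]
where each matrix element is understood as the rational function just
described.  This operator is defined when the centers have distinct
nonzero bodies.  The vector $\Phi(\bh)\vac$ is also defined when one body
is zero.  Homogeneity gives
\begin{equation}\label{scale}
a^{-2L(0)}\Phi(\bh)a^{2L(0)}=\Phi(\bh d_a).
\end{equation}
For two lists of coordinates, each with its own vectors, we obtain
\begin{equation}\label{round}
\Phi(\bh)\,t^{4L(0)}\Phi(\bk)\vac=\Phi(\bh,\bk d_{t^2}^{-1})\vac,
\end{equation}
where the right side is expanded as a Laurent series at $t=0$.  Indeed,
the coefficients of a given power of $t$ on the two sides are rational
functions of the centers, and by (\ref{scale}) they expand to the same
formal product of vertex operators.

\begin{prop}\label{change}
Let $\bh$ be a list of local coordinates, over $\Lambda$ or
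$\Lambda[[t]]$, whose centers have distinct nonzero bodies.  Then
\begin{equation}\label{cov}
R(\phi)\Phi(\bh)R(\phi)^{-1}=\Phi(\bh\phi)\qquad\mbox{for }\phi\in\cE.
\end{equation}
Moreover, $R(s_Z)\Phi(\bh)\vac=\Phi(\bh s_Z)\vac$ for every $Z$, and here
a center may have zero body.
\end{prop}

\pf Let $\epsilon$ be an even constant with $\epsilon^2=0$, and let
operators on functions act on the two components of a coordinate.  We
claim that
\begin{equation}\label{inf}
Y[v,(1+\epsilon X)h]=Y[v,h]+\epsilon\,[\hat X,Y[v,h]]
\qquad\mbox{for }X\in\g.
\end{equation}
Let $h=Hs_Z$.  Expand $(s_Z^*)^{-1}Xs_Z^*$ at the origin as $X_-+X_+$,
where $X_-$ is a combination of $L_{-1}$ and $G_{-\frac12}$, and $X_+$ is
a series in the generators of nonnegative index.  Since
$\hat X_{p,q}=\Res_x(p(x)Y(\omega,x)+q(x)Y(\tau,x))$, we have
\[
[\hat X,Y(u,Z)]=Y((\hat X_-+\hat X_+)u,Z).
\]
For $\theta=0$ this is (\ref{comm}).  The general case follows from
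(\ref{superfield}), because conjugation by $e^{\theta G(-1/2)}$ produces
no central term.  On the other hand,
\[
(1+\epsilon X)h^*=s_Z^*(1+\epsilon X_-)\cdot(1+\epsilon X_+)H^* .
\]
Thus $(1+\epsilon X)h=H's_{Z'}$, where $s_{Z'}^*=s_Z^*(1+\epsilon X_-)$
and, by (\ref{anti}), $R(H')=(1+\epsilon\hat X_+)R(H)$.  Formula
(\ref{superfield}) and the $L(-1)$-derivative property give
$Y(u,Z')=Y((1+\epsilon\hat X_-)u,Z)$.  Taking $u=R(H')v$ proves
(\ref{inf}).

By the Leibniz rule, (\ref{inf}) holds for formal products of vertex
operators, and hence for $\Phi$.  Now let $\phi^*=e^X$.  Modulo any power
of $t$, the matrix elements of
$e^{-\lambda\hat X}\Phi(e^{\lambda X}\bh)e^{\lambda\hat X}$ are
polynomials in $\lambda$, and we have just shown that their derivatives
vanish.  Comparing $\lambda=0$ with $\lambda=1$ gives (\ref{cov}).  The
same argument applies to $e^{-\lambda\hat X}\Phi(e^{\lambda X}\bh)\vac$
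for $X=zL_{-1}+\theta G_{-\frac12}$, since $\hat X\vac=0$.  The identity
so obtained extends to centers of zero body by rationality. \pfbox

\begin{prop}\label{conv}
If $f$ and $g$ are the germs at two punctures which can be sewn, then
$\Gamma(t)$ converges absolutely on a disc of radius greater than $1$.
\end{prop}

\pf By (\ref{subst}) we may assume that the data are normalized.  We work
in $W$, which is a vertex operator superalgebra with
$\tau=G(-\frac32)\vac$ \cite{KW}.  Put $E=R(F)^{-1}R(f_t)$.  The operator
$R(F)$ fixes $\vac'$, and $R(K)$ fixes $\vac$.  Hence, by (\ref{fact}),
\[
\vac'\circ E=\vac'\circ R(f_t),\qquad
E^{-1}\vac=e^{-\Gamma(t)}R(g_t)^{-1}\vac .
\]
Differentiating (\ref{Gamma}), we find
\[
t\Gamma'(t)=4e^{-\Gamma(t)}\langle\vac',R(f_t)L(0)R(g_t)^{-1}\vac\rangle
=4\langle\vac',EL(0)E^{-1}\vac\rangle .
\]
Now $L(0)=\Res_z\,zY[\omega,s_z]$, and each coefficient in $t$ of
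$\langle\vac',EY[\omega,s_z]E^{-1}\vac\rangle$ is a Laurent polynomial in
$z$.  So (\ref{cov}) gives
\[
t\Gamma'(t)=\frac{4}{2\pi i}\oint_{|z|=r}
\langle\vac',Y[\omega,s_zf_tF^{-1}]\vac\rangle\,z\,dz .
\]
The matrix element under the integral is a polynomial in $a^{-1}$ and
finitely many parameters of the local coordinate $s_zf_tF^{-1}$.  By
Proposition \ref{unif}, this coordinate is the Taylor series of
$s_zf_tF_t^{-1}$, which is holomorphic in $(t,z)\in\Delta\times\cA$.
Therefore $t\Gamma'(t)$, and with it $\Gamma(t)$, is the Taylor series of
a function holomorphic on $\Delta$. \pfbox

\section{The isomorphism between the supergeometric and the superalgebraic
categories}

\begin{thm}\label{main}
For every $c\in\C$ and every $\Lambda_*$, the formula
\begin{equation}\label{nu}
\nu(g;\bh)(v_1\otimes\dots\otimes v_n)=R(g)^{-1}\Phi(\bh)\vac,
\end{equation}
together with the identity on homomorphisms, defines an isomorphism from
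$\mathbf{SV}_1(c,*)$, and hence from $\mathbf{SV}_2(c,*)$, onto
$\mathbf{SG}(c,*)$.
\end{thm}

\pf We first show that every object $(V,\nu)$ of $\mathbf{SG}(c,*)$ arises
by (\ref{nu}) from a vertex operator superalgebra.  We then show that
(\ref{nu}) always satisfies the axioms.

\medskip
{\it Elementary sewings.}  Equation (\ref{seweq}) is solved by $F=\id$,
$K=f^{-1}$ when $g=\id$, and by $F=d_a^{-1}g^{-1}d_a$, $K=d_a^{-1}$ when
$f=d_a$.  In both cases $\Gamma=0$.  Thus
\begin{align}
\nu(g_0;\dots,h_i,\dots)\con{i}\nu(\id;\bk)
&=\nu(g_0;\dots,\bk h_i,\dots),\label{in}\\
\nu(g_0;d_a)\con{1}\nu(g;\bk)
&=\nu(g_0d_a^{-1}gd_a;\bk d_a).\label{out}
\end{align}
The second sewing is always possible, with $r$ large.  The first is
possible, with $r$ small, if $\bk$ is empty or consists of one coordinate
whose center has zero body.  Let $L(0)$ be the weight operator.  By the
grading axiom,
\begin{equation}\label{hom}
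a^{-2L(0)}\,\nu(g;\bh)\,(a^{2L(0)})^{\otimes n}
=\nu(d_a^{-1}gd_a;d_a^{-1}\bh d_a).
\end{equation}

Put $U(H)=\nu(\id;H)$ for $H\in\cG_+$ and $U(g)=\nu(g^{-1};\id)$ for
$g\in\cG_-$.  By (\ref{in}) and (\ref{out}), $U$ satisfies (\ref{anti}).
Its matrix elements are polynomials in $a^{-1}$ and the parameters, and by
(\ref{hom}) the coefficient of each monomial is a homogeneous operator on
$V$.  Define operators $L(n)$ for $n\ne0$ and $G(n-\half)$ for $n\in\Z$,
of weights $-n$ and $\half-n$, by requiring that $U(\phi)=1+\hat X$ to
first order when $\phi^*=e^X$.  Suppose that $X\in\g_\pm$ has no $L_0$
term, and let $\phi_\lambda^*=e^{\lambda X}$.  Then $U(\phi_\lambda)$ is a
one-parameter group with polynomial matrix elements, so it equals
$e^{\lambda\hat X}$.  Each matrix element of $U$ involves finitely many
parameters, and $U(d_aH)=U(H)a^{-2L(0)}$.  Therefore $U=R$ on all of
$\cG_\pm$, where $R$ is formed from the operators just defined.  It
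follows from (\ref{in}) and (\ref{out}) that
\begin{equation}\label{strip}
\nu(g;H_1s_{Z_1},\dots,H_ns_{Z_n})
=R(g)^{-1}\,\nu(\id;s_{Z_1},\dots,s_{Z_n})\,
(R(H_1)\otimes\dots\otimes R(H_n)).
\end{equation}

\medskip
{\it The Neveu-Schwarz relations.}  Let $X,X'\in\g$ be two of the
generators $L_n$, $G_{n-\frac12}$, multiplied by arbitrary elements
$\epsilon,\epsilon'\in\Lambda$ of the appropriate signs and of square
zero.  Write $[X,X']=C_-+C_+$ with $C_\pm\in\g_\pm$.  Then
\begin{equation}\label{square}
(1+X)(1+X')=(1+X'+C_-)(1+X+C_+).
\end{equation}
If $X$ and $X'$ both lie in $\g_+$, or both in $\g_-$, then applying $U$
to (\ref{square}) gives (\ref{ns}).  If $X\in\g_+$ and $X'\in\g_-$, sew
$(\id;f)$ to $(g;\id)$, where $f^*=1+X$ and $g^*=1-X'$.  By
(\ref{square}), equation (\ref{seweq}) is solved by $F^*=1+X'+C_-$ and
$(K^{-1})^*=1+X+C_+$, so the result is $(F^{-1};K^{-1})$.  By
(\ref{Gamma}), $\Gamma(1)=\kappa(X,X')$.  The sewing axiom now reads
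\[
(1+\hat X)(1+\hat X')
=(1+c\kappa(X,X'))(1+\hat X'+\hat C_-)(1+\hat X+\hat C_+),
\]
which is (\ref{ns}) with $\bc=c$.

\medskip
{\it The vertex operators.}  Define
\begin{equation}\label{data}
\vac=\nu(\id),\qquad \tau=G(-\tfrac32)\vac,\qquad
Y(u,Z)v=\nu(\id;s_Z,\id)(u\otimes v).
\end{equation}
By (\ref{hom}), $\vac$ has weight $0$, and so $\tau$ has weight $\frac32$.
The matrix elements of $Y$ are Laurent polynomials in $z$.  By
(\ref{hom}), for $u\in V_{(l)}$ and $v\in V_{(l')}$ the coefficient of
$z^n\theta^e$ in $Y(u,Z)v$ has weight $l+l'+n+\frac e2$.  Hence
$Y(u,Z)v\in V((z))[\theta]$.  Using (\ref{in}) with $\bk$ empty, we get
$Y(\vac,Z)=1$ and
\[
Y(u,Z)\vac=\nu(\id;s_Z)u=\nu(s_Z^{-1};\id)u
=e^{zL(-1)+\theta G(-\frac12)}u .
\]
Next apply (\ref{in}) at the first puncture of $(\id;s_z,\id)$.  The
choice $\bk=s_{(0,\theta)}$ gives (\ref{superfield}).  The choice
$\bk=s_\epsilon$, with $\epsilon$ even and of square zero, gives the
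$L(-1)$-derivative property.

A matrix element of $\nu(\id;s_{z_1},s_{z_2},\id)(u\otimes v\otimes\cdot)$
is a rational function of $z_1,z_2\in\C$, with poles only at $z_1=0$,
$z_2=0$ and $z_1=z_2$.  By (\ref{in}) and the permutation axiom, its
expansions in the regions $|z_1|>|z_2|>0$, $|z_2|>|z_1|>0$ and
$|z_2|>|z_1-z_2|>0$ are the corresponding matrix elements of
\[
Y(u,z_1)Y(v,z_2),\qquad(-1)^{\eta(u)\eta(v)}Y(v,z_2)Y(u,z_1),\qquad
Y(Y(u,z_1-z_2)v,z_2).
\]
Multiply this function by $z_1^m(z_1-z_2)^n$ and apply the residue theorem
in $z_1$.  The result is the coefficient of $x_0^{-n-1}x_1^{-m-1}$ in the
Jacobi identity without odd variables.

To compute $Y(\tau,Z)$, let $\epsilon$ be odd and let
$g^*=1-\epsilon G_{-\frac32}$.  By (\ref{strip}),
$\nu(g)=\vac+\epsilon\tau$.  Sew $(g)\in SK(0)$ into the first tube of
$(\id;s_Z,\id)\sim(s_Z^{-1};\id,s_Z^{-1})$.  Here $f=\id$, $F=g^{-1}$,
$K=\id$ and $\Gamma=0$.  The result is $(\phi;\phi)$, formed from the
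germs near $\infty$ and near $0$ of $\phi=s_Z^{-1}gs_Z$.  We have
$\phi^*=1-X$, where
\[
X=s_Z^*\,\epsilon G_{-\frac32}\,(s_Z^*)^{-1}=X_{p,q},\qquad
p=\frac{2\epsilon\theta}{w-z},\quad q=\frac{\epsilon}{w-z}.
\]
Let $X_\infty$ and $X_0$ be the expansions of $X$ at $\infty$ and at $0$.
Using (\ref{strip}), the identity $\nu(\id;s_{Z'})=R(s_{Z'})$ and
$\epsilon^2=0$, we obtain
\[
1+\epsilon Y(\tau,Z)=\nu(\phi;\phi)=1+\hat X_\infty-\hat X_0 .
\]
The two expansions of $(w-z)^{-1}$ differ by $\sum_{n\in\Z}w^nz^{-n-1}$,
so this is (\ref{tau}).  By Proposition \ref{odd}, the data (\ref{data})
form an object of $\mathbf{SV}_1(c,*)$.

Finally, when the body of $z_1$ is large, (\ref{in}) gives
\[
\nu(\id;s_{Z_1},\dots,s_{Z_n})
=\nu(\id;s_{Z_1},\id)\con{2}\nu(\id;s_{Z_2},\dots,s_{Z_n}).
\]
By (\ref{round}), induction on $n$ and rationality, the left side is given
by $\Phi(s_{Z_1},\dots,s_{Z_n})\vac$ for all centers.  Together with
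(\ref{strip}), this proves (\ref{nu}).

\medskip
{\it The axioms for {\rm(\ref{nu})}.}  Now let $V$ be any object of
$\mathbf{SV}_1(c,*)$, and define $\nu$ by (\ref{nu}).  By (\ref{anti}) and
the last assertion of Proposition \ref{change}, $\nu$ is well defined on
$SK(n)$.  Axioms (1) and (2) are clear.  Each of $R(H_i)v_i$ and
$v'\circ R(g)^{-1}$ is a combination of finitely many fixed vectors, with
coefficients polynomial in the parameters and the $a^{-1}$'s.  Axioms (3)
and (4) therefore follow from the rationality and symmetry of correlation
functions.

For axiom (5) we may assume, by (4), that the last tube of $Q_1$ is sewn.
Write $Q_1=(g_0;\bh,f)$ and $Q_2=(g;\bk)$.  By (\ref{subst}) and
(\ref{scale}), we may also assume that the data are normalized.  Put
\[
\tilde F=d_tFd_t^{-1}\in\cE_-,\qquad \tilde K=d_t^{-1}Kd_t\in\cE_+ .
\]
Multiplying (\ref{fact}) by $t^{2L(0)}$ on the left and on the right gives
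\[
R(f)\,t^{4L(0)}R(g)^{-1}
=e^{c\Gamma(t)}R(\tilde F)\,t^{4L(0)}R(\tilde K)^{-1}.
\]
This is an identity of maps from $\bar V$ to $V((t))$, since $t^{2L(0)}$
maps $\bar V[[t]]$ into $V((t))$.  We use it, then (\ref{cov}) on each
side together with $R(\tilde K)\vac=\vac$, and then (\ref{round}).  With
the input vectors suppressed, this gives the following identity of formal
Laurent series:
\begin{align}
(\nu(Q_1)\con{m}\nu(Q_2))_t
&=R(g_0)^{-1}\Phi(\bh)\,R(f)\,t^{4L(0)}R(g)^{-1}\Phi(\bk)\vac\notag\\
&=e^{c\Gamma(t)}R(g_0)^{-1}\Phi(\bh)\,R(\tilde F)\,t^{4L(0)}
R(\tilde K)^{-1}\Phi(\bk)\vac\notag\\
&=e^{c\Gamma(t)}R(g_0\tilde F^{-1})^{-1}\Phi(\bh\tilde F^{-1})\,
t^{4L(0)}\Phi(\bk\tilde K^{-1})\vac\notag\\
&=e^{c\Gamma(t)}R(g_0\tilde F^{-1})^{-1}
\Phi(\bh\tilde F^{-1},\bk\tilde K^{-1}d_{t^2}^{-1})\vac .\label{chain}
\end{align}

Define $\tilde F_t$ and $\tilde K_t$ in the same way from the maps of
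Proposition \ref{unif}, and for $0<|t|<b$ put
\[
Q(t)=(g_0\tilde F_t^{-1};\ \bh\tilde F_t^{-1},\
\bk\tilde K_t^{-1}d_{t^2}^{-1}).
\]
If $Z_i$ and $Z_j'$ are the centers of $\bh$ and $\bk$, then the centers
of $Q(t)$ are $d_tF_t(d_t^{-1}Z_i)$ and $d_tK_t(d_tZ_j')$.  By the choice
of $b$, the points $d_t^{-1}Z_i$ and $d_tZ_j'$ lie in $\Omega_t^-$ and
$\Omega_t^+$ respectively, outside the collars.  Hence the centers of
$Q(t)$ have finite, distinct bodies.  It follows from this and Proposition
\ref{conv} that each matrix element of $e^{c\Gamma(t)}\nu(Q(t))$ is
holomorphic for $0<|t|<b$.

The conjugations by $d_t$ multiply each term of the expansion of $F_t$ at
$\infty$, and of $K_t$ at $0$, by a nonnegative power of $t$.  So near the
punctures, $\tilde F_t$ and $\tilde K_t$ are holomorphic at $t=0$, with
Taylor series $\tilde F$ and $\tilde K$.  Therefore (\ref{chain}) is the
Laurent series of $e^{c\Gamma(t)}\nu(Q(t))$ on $0<|t|<b$.  In particular
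it converges absolutely at $t=1$, with sum $e^{c\Gamma(1)}\nu(Q(1))$.
Since $Q(1)=Q_1\sew{m}Q_2$ by (\ref{sewn}), this is axiom (5).  No other
constant can replace $c$ in that axiom, because we have shown that the
constant is the central charge of operators determined by $\nu$.

\medskip
{\it Conclusion.}  If $\nu$ is defined by (\ref{nu}), then $U=R$ by the
creation property, and (\ref{data}) returns the original $\vac$, $\tau$
and $Y$.  Thus (\ref{nu}) and (\ref{data}) are mutually inverse on
objects.  The same two formulas show that a doubly graded linear map
preserves $Y$, $\vac$ and $\tau$ if and only if it intertwines the maps
$\nu(Q)$. \pfbox

We end with the statement in the form in which it appears in \cite{B1}
(see Remark \ref{conventions}).

\begin{cor}
For every $c\in\C$ and every $\Lambda_*$, the restriction of
{\rm(\ref{nu})} to $SK^+$ defines an isomorphism from
$\mathbf{SV}_1(c,*)$, and hence from $\mathbf{SV}_2(c,*)$, onto
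$\mathbf{SG}^+(c,*)$.
\end{cor}

\pf By Theorem \ref{main}, the restriction is an object of
$\mathbf{SG}^+(c,*)$.  Conversely, the first half of the proof never needs
to leave $SK^+$.  Formula (\ref{hom}) serves only to determine weights,
and for this it is enough to let $a$ have body $1$.  In (\ref{strip}) and
in the identity $U(d_aH)=U(H)a^{-2L(0)}$, each parameter $a$ is merely
multiplied by $1$.  In all the other sewings, every parameter $a$ has body
$1$.  So each object of $\mathbf{SG}^+(c,*)$ also arises by (\ref{nu})
from the data (\ref{data}), and we conclude as before. \pfbox

\end{document}
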